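\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\def\lra{\longrightarrow}
\def\ov#1{\overline{#1}}
\def\lr#1{\langle#1\rangle}
\def\dbar{\bar\partial}
\def\C{\mathbb C}
\def\P{\mathbb P}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\cC{\mathcal C}
\def\cM{\mathcal M}
\def\cU{\mathcal U}
\def\fM{\mathfrak M}
\def\fI{\mathfrak i}
\def\h{\mathbf h}
\def\y{\mathbf y}
\def\tnd{\textnormal{d}}
\def\ev{\textnormal{ev}}
\def\st{\textnormal{st}}
\def\pt{\textnormal{pt}}
\def\GW{\textnormal{GW}}
\def\Im{\textnormal{Im}\,}

\begin{document}

\title{Real Genus One Gromov-Witten Invariants and\\ Counts of Curves: a Proof by Rescaling}
\author{Claude}
\date{Autonomous unpublished manuscript}
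\maketitle

\begin{abstract}
\noindent
Georgieva and Zinger proved that rational curves do not contribute to the real genus~1
Gromov-Witten invariants of a real-orientable symplectic 6-manifold with a genus~1 regular
almost complex structure.
We give a short proof of this theorem, for conjugate pairs of insertions as well as for real point
insertions, which involves no obstructed gluing and no Euler classes.
We perturb the Cauchy-Riemann equation by an explicit term built from a real differential
on the domain and a vector field on the target.
Gromov compactness and Stokes' theorem then show that the perturbed equation has no solutions
near the rational curves.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{intro_sec}

Gromov-Witten invariants of positive genus are usually not counts of curves of that genus.
A stable genus~1 map can contract its genus~1 part to a point of a rational curve.
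Such maps contribute to the complex genus~1 invariants even of~$\P^3$; see \cite{P,Zred}.
Georgieva and Zinger constructed real Gromov-Witten invariants in all genera in~\cite{GZ1}.
They showed in \cite[Theorem~1.5]{GZ3} that the analogous contribution to the real
genus~1 invariants of sufficiently positive 6-manifolds is zero.
These invariants therefore bound the number of real genus~1 curves from below.
This paper gives a simpler proof of that result, which is Theorem~\ref{main_thm} below.

\subsection{Genus 1 invariants and counts of curves}
\label{statement_subs}

Let $(X,\omega,\phi)$ be a compact \textsf{real symplectic} 6-manifold;
thus, $\phi$ is an involution with $\phi^*\omega=-\omega$.
We fix a real orientation on it in the sense of \cite[Definition~1.2]{GZ1}.
Its only role here is to orient the moduli spaces.
Let $B\in H_2(X;\Z)-\{0\}$ and $l,k\in\Z^{\ge0}$, and set
$$c=\lr{c_1(X),B},\qquad n=2l+k.$$
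Let $\mu_1,\ldots,\mu_l\in H^*(X;\Z)$ be homogeneous classes with
\begin{equation}\label{dim_e}
\deg\mu_1+\ldots+\deg\mu_l+3k=c+n.
\end{equation}
If $k>0$, we also assume that each $\mu_a$ has degree 2 or~6 and that
$\lr{c_1(X),B'}\in4\Z$ whenever $\phi_*B'=-B'$.
Under these conditions, \cite[Theorems~1.4,\,1.5]{GZ1} define an invariant
$\GW_{1,B}^{\phi}(\mu_1,\ldots,\mu_l;\pt^k)$
with $l$ conjugate pairs of insertions and $k$ real point insertions.
Rational insertions reduce to integral ones by linearity.

Let $J$ be an $\omega$-compatible almost complex structure with $\phi^*J=-J$.
We denote by $D_u$ the linearization of $\dbar_J$ at a $J$-holomorphic map~$u$.
We write $u\le B$ if the degree of $u$ is~$B$ or its $\omega$-area is less than $\lr{\omega,B}$.
The structure $J$ is \textsf{genus~1 $B$-regular} in the sense of \cite[Definition~1.4]{Zsharp}
if it satisfies the following two conditions, and a third one on first derivatives
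which we do not need.
\begin{enumerate}[label=(R\arabic*),leftmargin=*]
\item\label{R1_it} For every non-constant $J$-holomorphic sphere $u\le B$, the operator $D_u$ is onto,
and so is the evaluation $\ker D_u\lra T_{u(z)}X\oplus T_{u(z')}X$ at any two points $z\neq z'$.
\item\label{R2_it} For every non-constant $J$-holomorphic map $u\le B$ from a smooth torus,
$D_u$ is onto.
\end{enumerate}

A \textsf{real curve} is a nodal complex curve $\Sigma$ with an anti-holomorphic involution~$\sigma$.
A map $u\colon\Sigma\lra X$ is \textsf{real} if $u\circ\sigma=\phi\circ u$.
Sections and forms are called real if they are equivariant in the same sense.
For $g=0,1$, let $\ov\fM_g$ be the moduli space of stable real $J$-holomorphic maps
of genus~$g$ and degree~$B$ with conjugate pairs of marked points $z_1^{\pm},\ldots,z_l^{\pm}$
and real marked points $x_1,\ldots,x_k$.
Let $\fM_g\subset\ov\fM_g$ be the locus where the domain is smooth.
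The values at the points $z_a^+$ and~$x_b$ define a map
$$\ev\colon\ov\fM_g\lra X^l\times(X^{\phi})^k.$$
Choose pseudocycles $h_a\colon Y_a\lra X$ dual to the classes~$\mu_a$ and points $p_b\in X^{\phi}$.
Their product
$$\h\colon Y\equiv Y_1\times\ldots\times Y_l\lra X^l\times(X^{\phi})^k,\qquad
\h(\y)=\big(h_1(y_1),\ldots,h_l(y_l),p_1,\ldots,p_k\big),$$
is a pseudocycle of codimension $c+n$.
Its limit set~$\Omega$ is compact and is covered by smooth maps of codimension at least $c+n+2$.
Define
$$\ov\fM_{g,\h}=\big\{([u],\y)\in\ov\fM_g\times Y\colon\ev([u])=\h(\y)\big\},\qquad
\fM_{g,\h}=\ov\fM_{g,\h}\cap\big(\fM_g\times Y\big).$$

\begin{thm}[{\cite[Theorem~1.5]{GZ3}}]\label{main_thm}
Suppose $J$ satisfies \ref{R1_it} and~\ref{R2_it} and $\h$ is generic.
Then $\fM_{1,\h}$ is a finite, transversely cut out set of simple maps, and its signed cardinality
is the real genus~1 invariant:
\begin{equation}\label{main_e}
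\GW_{1,B}^{\phi}\big(\mu_1,\ldots,\mu_l;\pt^k\big)={}^{\pm}\big|\fM_{1,\h}\big|.
\end{equation}
\end{thm}

A simple map is determined by its image up to reparametrization.
The absolute value of~\eqref{main_e} is thus a lower bound for the number of real irreducible
genus~1 degree~$B$ curves through the constraints.
As in \cite[Section~3.1]{GZ3}, a curve is counted together with a choice of an intersection point
with each constraint.

\subsection{Earlier work and outline of the paper}
\label{outline_subs}

The proof of~\eqref{main_e} in \cite[Section~3]{GZ3} counts the solutions of a perturbed
$\dbar_J$-equation near each boundary stratum of~$\ov\fM_{1,\h}$.
It identifies them with the zeros of an affine bundle map by a real version of
\cite[Proposition~3.1]{Zred}, which rests on the obstructed gluing analysis of \cite{Zsharp,Zred}.
It then extends the orientations over the boundary strata and computes the signed numbers of these zeros.
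Niu and Zinger~\cite{NZ} treat all genera, for generic~$J$ and conjugate pairs of insertions,
again by obstructed gluing along each stratum.

We instead write down one perturbation, \eqref{nu_e}, which has no solutions near the boundary.
Proving this requires only a necessary condition on limits of solutions.
We obtain it by magnifying the directions normal to the limiting rational curve and
applying Gromov compactness once more.
The same argument covers smooth and nodal contracted curves, with or without a marked point.
No solutions are constructed near the boundary, and no signs are compared there.
We also do not need the rational curves to be embedded or disjoint.
Beyond the definition of the invariants, the inputs are Gromov compactness and textbook facts
about $J$-holomorphic maps.

Several ingredients are borrowed.
The obstruction detected in~\eqref{stokes_e} lies in the tensor product of the dual Hodge line
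with the normal space of the curve.
This space appears in \cite{Io,P,Zred} and, in the real setting, in~\cite{GZ3};
the last paper already handles one of its two main boundary strata with a nowhere zero section.
The rescaling of Section~\ref{rescale_subs} goes back to Taubes~\cite{T};
our treatment of the rescaled almost complex structure is that of \cite[Section~3]{DW1}.
The meromorphic vector fields in the proof of Lemma~\ref{rigid_lmm} represent the torsion
of the normal sheaf of~\cite{IS1}.
The dimension counts of Section~\ref{strata_subs} are the usual ones.
Contracted components are also excluded from Gromov limits in \cite{Zsharp,DW2,ES}.
The maps there are unperturbed near these components, while here the perturbation
is what excludes them.

Section~\ref{proof_sec} defines the perturbation and deduces Theorem~\ref{main_thm} from
Proposition~\ref{strata_prp}, Lemma~\ref{rigid_lmm}, and Proposition~\ref{ghost_prp}.
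The first two concern the unperturbed moduli space and are proved in Section~\ref{unpert_sec}.
The third is the main step and is proved in Section~\ref{ghost_sec}.

\section{Proof of Theorem~\ref{main_thm}}
\label{proof_sec}

Every map $u$ as in \ref{R1_it} or~\ref{R2_it} has positive Chern number $c_1(u)$.
For a sphere, $6+2c_1(u)=\dim\ker D_u\ge12$.
For a torus, $2c_1(u)=\dim\ker D_u\ge2$, because of the translations of the domain.
If $c\le0$ or $\phi_*B\neq-B$, the space $\ov\fM_1$ is thus empty and both sides
of~\eqref{main_e} vanish.
We assume from now on that $c>0$ and $\phi_*B=-B$.
Then $n\ge2$.
Indeed, by~\eqref{dim_e}, $n=0$ would give $c=0$, while $n=1$ would give $k=1$ and $c=2\notin4\Z$.

\subsection{Inhomogeneous terms and real invariants}
\label{setup_subs}

Let $\R\ov\cM_{1,l;k}$ be the Deligne-Mumford orbifold of stable real genus~1 curves
with $l$ conjugate pairs of marked points and $k$ real marked points.
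Let $\cM$ be a finite cover of it which carries a universal real curve $\cU\lra\cM$.
An \textsf{inhomogeneous term}~$\nu$ is a smooth real section over $\cU\times X$
of the bundle of $(TX,J)$-valued $(0,1)$-forms on the fibers of~$\cU$,
which vanishes near the nodes and the marked points.
A \textsf{stable $(J,\nu)$-map} consists of a marked real genus~1 curve~$\Sigma$,
a map $\st\colon\Sigma\lra\cU$ identifying its stabilization with a fiber,
and a real map $u\colon\Sigma\lra X$ such that
$$\dbar_Ju=\nu(\st,u)\circ\tnd\,\st$$
and $u$ is not constant on any unstable component of~$\Sigma$.
Such a component is a sphere contracted by~$\st$, and so $u$ is $J$-holomorphic on it.
We define $\ov\fM_1(\nu)$ and $\ov\fM_{1,\h}(\nu)$ as before, using stable $(J,\nu)$-maps of degree~$B$.

We rely on two foundational statements.
\begin{enumerate}[label=(F\arabic*),leftmargin=*]

\item\label{F1_it} \emph{Definition of the invariants.}
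Suppose $\ev(\ov\fM_1(\nu))$ is disjoint from~$\Omega$ and every element of $\ov\fM_{1,\h}(\nu)$
has a smooth domain and is cut out transversely. Then
$${}^{\pm}\big|\ov\fM_{1,\h}(\nu)\big|
=\deg\big(\cM\lra\R\ov\cM_{1,l;k}\big)\cdot\GW_{1,B}^{\phi}\big(\mu_1,\ldots,\mu_l;\pt^k\big).$$
The signs come from the orientation of the determinant line of the linearized equation
constructed in~\cite{GZ1}, pulled back to the cover.
In particular, they are constant in continuous families of transverse solutions with smooth domains.

\item\label{F2_it} \emph{Gromov compactness.}
Let $(J_i,\nu_i)$ converge to $(J_{\infty},\nu_{\infty})$ in $C^{\infty}_{\textnormal{loc}}$
on a real symplectic manifold, possibly non-compact, with all almost complex structures tame
and all $\nu_i$ vanishing on a fixed neighborhood of the nodes.
A sequence of stable $(J_i,\nu_i)$-maps of a fixed degree with images in a fixed compact set
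has a subsequence converging to a stable $(J_{\infty},\nu_{\infty})$-map.
This means that the domains converge in a real family of marked nodal curves and
the maps converge uniformly, and in $C^{\infty}$ away from the nodes.
Stable limits are unique up to isomorphism.
\end{enumerate}
For~\ref{F2_it}, see \cite[Section~3]{RT1} and \cite[Theorem~1.1]{IS2};
the inhomogeneous terms are absorbed by passing to graphs.
Statement~\ref{F1_it} is the Ruan-Tian description of the invariants,
from which \cite[Section~3.1]{GZ3} also starts; see also \cite{RT2,ZRT}.
No further genericity is needed in~\ref{F1_it}, since its hypotheses and the signed count
persist under small changes of the data.

The cover in~\ref{F1_it} is usually taken to be a cover~$\cM'$ by level structures, but its choice
is immaterial; compare \cite[Lemma~2.13]{RT2} and \cite[Theorem~3.3]{ZRT}.
We will use an unbranched double cover~$\cM$ of the orbifold $\R\ov\cM_{1,l;k}$,
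for which this is seen as follows.
The fiber product $\cM''$ of $\cM$ and~$\cM'$ is an unbranched double cover of~$\cM'$.
The moduli spaces over~$\cM''$ have the same local structure as those over~$\cM'$
and are oriented by pullback.
The cobordism which makes the count over $\cM'$ independent of~$\nu$
therefore does the same over~$\cM''$.
Comparing the pullbacks to~$\cM''$ of a term over~$\cM$ and of a term over~$\cM'$
gives~\ref{F1_it} for~$\cM$.
In the language of~\cite{FO}, a term over~$\cM$ is just a two-valued perturbation.

\subsection{The perturbation}
\label{nu_subs}

We call an element $([u],\y)$ of $\ov\fM_{1,\h}$ a \textsf{ghost} if it has the following form.
Its domain is $\P^1\cup G$, where $G$ is a connected real curve of arithmetic genus~1
attached to a real~$\P^1$ at one real point~$x_0$.
The map $u$ is constant on~$G$, and $G$ carries either no marked point or a single real one.
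The restriction $v=u|_{\P^1}$ then determines an element $([v],\y)$ of $\fM_{0,\h}$,
with $x_0$ taking the place of the marked point on~$G$ if there is one.

\begin{prp}\label{strata_prp}
For a generic choice of $\h$,
\begin{enumerate}[label=(\arabic*),leftmargin=*]
\item\label{omega_it} $\ev(\ov\fM_1)$ is disjoint from $\Omega$;
\item $\fM_{0,\h}$ and $\fM_{1,\h}$ are cut out transversely and are zero-dimensional,
and $\fM_{1,\h}$ consists of simple maps;
\item\label{ghost_it} every element of $\ov\fM_{1,\h}-\fM_{1,\h}$ is a ghost.
\end{enumerate}
\end{prp}

We fix such an $\h$.

\begin{lmm}\label{rigid_lmm}
Let $([v],\y)\in\fM_{0,\h}$.
\begin{enumerate}[label=(\arabic*),leftmargin=*]
\item\label{imm_it} The map $v$ is an immersion, and
$\tnd_{z_a^+}v\oplus\tnd_{y_a}h_a$ is injective for every~$a$.
\item\label{rigid_it} Suppose $\xi$ is a real section of $v^*TX$ such that $D_v\xi$ takes values
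in $\Im\tnd v$ and
\begin{equation}\label{lincon_e}
\xi(z_a^+)\in\Im\tnd_{z_a^+}v+\Im\tnd_{y_a}h_a\quad\forall\,a,\qquad
\xi(x_b)\in\Im\tnd_{x_b}v\quad\forall\,b.
\end{equation}
Then $\xi$ is everywhere tangent to~$v$.
\end{enumerate}
\end{lmm}

The perturbation has two factors. The first lives on the target.
There is a $\phi$-invariant vector field $V$ on~$X$ such that
\begin{equation}\label{V_e}
V\big(v(x)\big)\notin\Im\tnd_xv\qquad
\hbox{for all $([v],\y)\in\fM_{0,\h}$ and all real points $x$ of the domain of $v$.}
\end{equation}
To see this, let $W$ be a finite-dimensional space of $\phi$-invariant vector fields which spans
$TX^{\phi}$ at every point of~$X^{\phi}$.
For a given~$v$, the real points form a circle or the empty set, and $v$ immerses them
in the 3-manifold~$X^{\phi}$.
The pairs $(V,x)$ violating~\eqref{V_e} thus form a manifold of dimension $\dim W+1-2$.
Its projection to~$W$ has measure zero.
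Since $\fM_{0,\h}$ is countable, almost every $V\in W$ satisfies~\eqref{V_e}.

The second factor lives on the domain.
The \textsf{principal curve}~$P$ of a nodal genus~1 curve~$\cC$ is its smallest connected subcurve
of genus~1; it is a smooth torus or a cycle of spheres.
The sections of the dualizing sheaf of~$\cC$ form a complex line.
A nonzero section~$\theta$ is a nowhere zero holomorphic 1-form on the smooth part of~$P$,
has simple poles with opposite residues on the two branches at each node of~$P$,
and vanishes on the other components of~$\cC$.
If $\cC$ is real, the sections with $\sigma^*\theta=\ov\theta$ form a real line.
We choose a metric on the resulting line orbi-bundle over $\R\ov\cM_{1,l;k}$ and take
$$\cM=\big\{[\cC,\theta]\colon[\cC]\in\R\ov\cM_{1,l;k},~\sigma^*\theta=\ov\theta,~|\theta|=1\big\}.$$
This is an unbranched double cover in the orbifold sense.

The pairs $(\cC,\theta)$ have no nontrivial automorphisms.
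Indeed, an automorphism of~$\cC$ is the identity on each tree attached to~$P$, as the tree is
a stable marked genus~0 curve.
Every component of~$P$ carries a marked point or such a tree, and so it contains a fixed
smooth point of~$P$.
An automorphism preserving~$\theta$ preserves the local coordinate $\int\theta$ centered at
this point and is thus the identity.
It follows that $\cM$ is a compact manifold with a universal curve~$\cU$,
whose fibers carry a tautological form~$\theta$.

Let $\chi\colon\cU\lra[0,1]$ be a smooth $\sigma$-invariant function which vanishes
near the nodes and the marked points, but not identically on any component of any fiber.
Define
\begin{equation}\label{nu_e}
\nu=\chi\,\ov\theta\otimes_{\C}V.
\end{equation}
Since $\chi$, $\theta$, and $V$ are real, this is an inhomogeneous term over~$\cM$.

\begin{prp}\label{ghost_prp}
If $t_i>0$ and $t_i\lra0$, then no sequence of elements of $\ov\fM_{1,\h}(t_i\nu)$
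converges to a lift of a ghost.
\end{prp}

\begin{proof}[{\bf\emph{Proof of Theorem~\ref{main_thm}}}]
By \ref{F2_it} and Proposition~\ref{strata_prp}\ref{omega_it}, there is $t_0>0$ such that
$\ev(\ov\fM_1(t\nu))$ is disjoint from~$\Omega$ for all $t\in[0,t_0]$.
The space
$$\mathfrak W=\bigcup_{t\in[0,t_0]}\{t\}\times\ov\fM_{1,\h}(t\nu)$$
is therefore compact.
Let $S$ be the set of lifts of the elements of $\fM_{1,\h}$ to its fiber over $t=0$.
Simple maps have no automorphisms, and so each element has exactly two lifts, given by~$\pm\theta$.
Both have the sign of that element.
By the Implicit Function Theorem, a neighborhood in~$\mathfrak W$ of each point of~$S$
is an arc parametrized by~$t$.
It consists of transverse solutions with smooth domains and constant sign.

Let $L\subset\mathfrak W$ be the set of limits of sequences with $t>0$ and $t\lra0$.
It is compact and contains~$S$.
By Propositions~\ref{strata_prp}\ref{ghost_it} and~\ref{ghost_prp}, $L=S$.
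Thus, $S$ is compact and discrete, and so $\fM_{1,\h}$ is finite.
Furthermore, for small $t>0$ the space $\ov\fM_{1,\h}(t\nu)$ consists of one point from each of the arcs.
By~\ref{F1_it},
$$2\,\GW_{1,B}^{\phi}\big(\mu_1,\ldots,\mu_l;\pt^k\big)
={}^{\pm}\big|\ov\fM_{1,\h}(t\nu)\big|={}^{\pm}|S|=2\cdot{}^{\pm}\big|\fM_{1,\h}\big|.\eqno\qedhere$$
\end{proof}

\begin{rmk}
The real structure matters because it determines a unit differential $\theta$ up to sign.
On a complex curve, $\theta$ is determined only up to a phase.
No finite cover removes this ambiguity, since the Hodge line bundle has nonzero degree.
Thus, \eqref{nu_e} has no complex analogue.
\end{rmk}

\section{The unperturbed moduli space}
\label{unpert_sec}

\subsection{Proof of Proposition~\ref{strata_prp}}
\label{strata_subs}

We list below countably many smooth orbifolds~$Z$ with evaluation maps to $X^l\times(X^{\phi})^k$.
After moving the points~$p_b$ and composing each~$h_a$ with a generic small diffeomorphism,
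we can assume that $\h$ and the maps covering~$\Omega$ are transverse to all of these evaluation maps.
Then $\ev(Z)$ misses $\Omega$ if $\dim Z\le c+n$, and it also misses $\h(Y)$ if $\dim Z<c+n$.

Two observations reduce real dimension counts to complex ones.
An equivariant surjection remains surjective on invariant parts, by averaging.
The index of an equivariant Cauchy-Riemann operator on real sections is half of its full index,
as one sees by deforming it equivariantly to a complex linear operator.
Thus, a transversely cut out stratum of real maps has half the real dimension of
the corresponding stratum of all maps.

\emph{Maps with no contracted principal curve.}
Let $u$ be a stable map whose non-constant components satisfy \ref{R1_it} or~\ref{R2_it}.
Suppose it has genus~0, or has genus~1 and is not constant on the principal curve~$P$.
Then $D_u$ is onto on the sections which agree at the nodes.
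Indeed, on any sphere we can solve $D_u\xi=\eta$ with the value at one point prescribed;
this is~\ref{R1_it} if $u$ is not constant there and is clear otherwise.
This handles trees, one component at a time.
If $P$ is a torus, we start from~$P$ using~\ref{R2_it}.
If $P$ is a cycle, we remove a non-constant sphere from it, solve on the remaining chain,
and then solve on that sphere with two values prescribed, using~\ref{R1_it}.
The strata of such maps in $\ov\fM_0$ and $\ov\fM_1$ with $\delta$ nodes are therefore smooth
of dimension $c+n-\delta$.
Only the strata with $\delta=0$ meet the constraints.
They give the zero-dimensional transverse intersections $\fM_{0,\h}$ and~$\fM_{1,\h}$.

\emph{Multiple covers.}
A non-simple element of $\fM_1$ is a degree $d\ge2$ cover of a simple map $u'\le B$
from a smooth curve of genus 0 or~1.
Since $u'$ is determined by its image \cite[Section~2.5]{MS}, $\phi$ induces an involution on its domain
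for which $u'$ and the cover are real.
The evaluation map thus factors through the space of such maps~$u'$ with $l$ arbitrary points
and $k$ real points, not necessarily distinct.
This space is smooth of dimension $c/d+n<c+n$.
Hence, $\fM_{1,\h}$ consists of simple maps.

\emph{Maps with a contracted principal curve.}
Let $G$ be the largest connected subcurve containing~$P$ on which $u$ is constant.
It is preserved by~$\sigma$.
Suppose it carries $m$ marked points.
The rest of the domain consists of $r\ge1$ trees, each attached to~$G$ at one point of
a non-constant component.
Let $\delta$ be the total number of nodes inside these trees.
Deleting~$G$ leaves a real collection of $r$ stable genus~0 maps with $n-m+r$ marked points,
with the $r$ attaching points sent to the same point of~$X$.
The last condition is transverse, since the value at one point of each tree can be prescribed.
The evaluation map thus factors through a smooth space of dimension
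$$c+(n-m+r)-\delta-3(r-1)=c+n+(3-2r-m-\delta).$$
Suppose $(r,m)\neq(1,0)$.
This dimension is then at most $c+n$, with equality only if $r=m=1$ and $\delta=0$.
In that case the marked point on~$G$ is real, because $G$ is preserved by~$\sigma$.
Suppose $(r,m)=(1,0)$.
We can then forget the attaching point as well, and the evaluation map factors through
a stratum of~$\ov\fM_0$ of dimension $c+n-\delta$.
In both cases, only ghosts meet the constraints.

We have factored the evaluation map on every stratum of $\ov\fM_1$ through a space of dimension
at most $c+n$.
This gives~\ref{omega_it} and completes the proof.\qed

\subsection{Proof of Lemma~\ref{rigid_lmm}}
\label{rigid_subs}

The invariance of the equation $\dbar_Jv=0$ under reparametrizations gives
\begin{equation}\label{Ddv_e}
D_v\big(\tnd v(\zeta)\big)=\tnd v\circ\dbar\zeta
\end{equation}
for every local vector field $\zeta$ on~$\P^1$.
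An infinitesimal deformation of $(v,\y)$ and of the marked points consists of a real element
$\xi\in\ker D_v$, vectors $\zeta_a\in T_{z_a^+}\P^1$, real vectors $\zeta_b'\in T_{x_b}\P^1$,
and vectors $e_a\in T_{y_a}Y_a$ such that
$$\xi(z_a^+)+\tnd v(\zeta_a)=\tnd h_a(e_a),\qquad \xi(x_b)+\tnd v(\zeta_b')=0.$$
Since $\fM_{0,\h}$ is transverse and zero-dimensional, every such deformation comes from
a real holomorphic vector field~$\zeta$:
$$\xi=\tnd v(\zeta),\qquad\zeta_a=-\zeta(z_a^+),\qquad\zeta_b'=-\zeta(x_b),\qquad e_a=0.$$
The case $\xi=0$ shows that $\tnd_{z_a^+}v\oplus\tnd_{y_a}h_a$ is injective and that
$\tnd v\neq0$ at all marked points.
The general case shows that
\begin{itemize}[leftmargin=2.5em]
\item[$(*)$] every real $\xi\in\ker D_v$ satisfying~\eqref{lincon_e} equals $\tnd v(\zeta)$
for a holomorphic vector field~$\zeta$.
\end{itemize}

Suppose $\tnd_zv=0$ for some~$z$.
Then $\tnd v$ vanishes at $\sigma(z)$ as well, and neither point is marked.
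Let $\zeta$ be a real meromorphic vector field with simple poles exactly at $z$ and~$\sigma(z)$.
The section $\xi=\tnd v(\zeta)$ is bounded.
By~\eqref{Ddv_e}, it solves $D_v\xi=0$ away from the poles.
It is thus a weak solution on all of~$\P^1$ and is smooth by elliptic regularity.
It also satisfies~\eqref{lincon_e}.
By~$(*)$, $\zeta$ has no poles, which is a contradiction.
This proves~\ref{imm_it}.

Let $\xi$ be as in~\ref{rigid_it}.
Since $v$ is an immersion and $H^1(\P^1;T\P^1)=0$, we have $D_v\xi=\tnd v\circ\dbar\zeta$
for a real vector field~$\zeta$.
By~\eqref{Ddv_e}, $(*)$ applies to $\xi-\tnd v(\zeta)$.
Thus, $\xi$ is tangent to~$v$.\qed

\section{Proof of Proposition~\ref{ghost_prp}}
\label{ghost_sec}

Suppose $([u_i],\y_i)\in\ov\fM_{1,\h}(t_i\nu)$ converge to a lift of a ghost $([u],\y)$.
The domains $\Sigma_i$ of the maps $u_i$ may be nodal.
Let $\Sigma=\P^1\cup G$, $x_0$, and $v=u|_{\P^1}$ be as in Section~\ref{nu_subs}.
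Denote by $\kappa\colon\Sigma\lra\P^1$ the map collapsing $G$ to~$x_0$.

\subsection{Rescaling the normal bundle}
\label{rescale_subs}

The metric $\omega(\cdot,J\cdot)$ is preserved by $J$ and~$\phi$.
Let $\pi\colon N\lra\P^1$ be the orthogonal complement of $\Im\tnd v$ in~$v^*TX$.
By Lemma~\ref{rigid_lmm}\ref{imm_it}, this is a complex vector bundle of rank~2.
The exponential map is an equivariant local diffeomorphism from a disk bundle $U\subset N$ to~$X$.
We pull $\omega$, $J$, and $V$ back to~$U$ and identify $\P^1$ with the zero section.

The map $\kappa$ is a lift of $u$ to~$U$.
Since the convergence is uniform, for large~$i$ the map $u_i$ has a unique lift close to~$\kappa$.
This lift is real by uniqueness.
We also lift each $h_a$ near~$y_a$ and each~$p_b$ so that they meet the zero section
at the corresponding marked points of~$v$.
The lifted maps satisfy the lifted constraints for large~$i$.
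From now on we work in~$N$ and keep the same notation for the lifts.

For $\lambda>0$, let $R_{\lambda}\colon N\lra N$ be the multiplication by~$\lambda$. Define
$$J_{\lambda}=R_{\lambda}^*J,\qquad V_{\lambda}=\lambda R_{\lambda}^*V.$$
Take a local holomorphic coordinate $z$ on~$\P^1$ and complex linear fiber coordinates $e\in\C^2$.
We write $J=(J_{pq})$ and $V=(V',V'')$ in the corresponding block form.
Along the zero section, $J$ is the multiplication by~$\fI$; in particular, $J_{21}(z,0)=0$.
Thus,
$$J_{\lambda}(z,e)=
\begin{pmatrix}J_{11}&\lambda J_{12}\\ \lambda^{-1}J_{21}&J_{22}\end{pmatrix}(z,\lambda e)
\qquad\hbox{and}\qquad V_{\lambda}(z,e)=(\lambda V',V'')(z,\lambda e)$$
converge in $C^{\infty}_{\textnormal{loc}}$, as $\lambda\lra0$, to
\begin{equation}\label{J0_e}
J_0(z,e)=\begin{pmatrix}\fI&0\\ \partial_eJ_{21}(z,0)e&\fI\end{pmatrix}
\qquad\hbox{and}\qquad V_0(z,e)=\big(0,V^N(z)\big),
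\end{equation}
where $V^N(z)\in N_z$ is the normal component of $V(v(z))$.
By~\eqref{J0_e}, $\pi$ is $J_0$-holomorphic and $J_0$ restricts to the linear complex structure
on each fiber.
If $\xi$ is a section of~$N$, viewed as a map $\P^1\lra N$, then
$$\dbar_{J_{\lambda}}\xi=\tnd R_{\lambda}^{-1}\big(\dbar_J(\lambda\xi)\big)
=\tnd R_{\lambda}^{-1}\big(\lambda D_v\xi+O(\lambda^2)\big).$$
Letting $\lambda\lra0$, we find that
\begin{equation}\label{DN_e}
\dbar_{J_0}\xi=0\quad\Longleftrightarrow\quad D_v\xi~\hbox{takes values in}~\Im\tnd v.
\end{equation}
Since $J_0=J$ along the zero section, $\omega$ tames $J_0$ on some closed disk bundle
$\{|e|\le2\rho\}\subset U$.
It then tames $J_{\lambda}$ there for all small~$\lambda$.

\subsection{The rescaled limit}
\label{limit_subs}

Define
$$\lambda_i=t_i+\rho^{-1}\max_{\Sigma_i}|u_i|,\qquad w_i=R_{\lambda_i}^{-1}\circ u_i,\qquad
\tau_i=t_i/\lambda_i,$$
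where $|\cdot|$ is the fiber norm on~$N$.
Then $\lambda_i>0$, $\lambda_i\lra0$, and
$$\dbar_{J_{\lambda_i}}w_i=\tau_i\,\chi\,\ov\theta\otimes V_{\lambda_i}(w_i),\qquad
\tau_i+\rho^{-1}\max_{\Sigma_i}|w_i|=1.$$
The maps $w_i$ are stable, lie in $\{|e|\le\rho\}$, and represent the class of the zero section.
By~\ref{F2_it}, after passing to a subsequence, $\tau_i\lra\tau$ and
the maps $w_i$ converge to a stable real map $w\colon\Sigma'\lra N$ such that
\begin{equation}\label{w_e}
\dbar_{J_0}w=\tau\,\chi\,\ov\theta\otimes V_0(w),\qquad\tau+\rho^{-1}\max_{\Sigma'}|w|=1.
\end{equation}
We show that $\tau=0$ and $|w|\equiv0$, which contradicts the second equation.

{\bf\emph{The domain is unchanged.}}
Since $\lambda_i\lra0$, the maps $u_i=R_{\lambda_i}\circ w_i$ converge to the holomorphic map
$\pi\circ w$.
On an unstable component of~$\Sigma'$, the map $w$ is a non-constant $J_0$-holomorphic sphere.
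It cannot lie in a fiber~$\C^2$ of~$N$, and so $\pi\circ w$ is not constant on this component.
Thus, $\pi\circ w$ is stable.
By the uniqueness of stable limits, $\Sigma'=\Sigma$ and $\pi\circ w=\kappa$.
In other words, $w|_{\P^1}$ is a real section $\xi$ of~$N$ and $w|_G$ takes values in
the vector space~$N_{x_0}$.

{\bf\emph{The contracted curve forces $\tau=0$.}}
Since $n\ge2$, the component $\P^1$ carries a marked point.
The stabilization of~$\Sigma$ therefore contracts no component of~$G$.
By~\eqref{J0_e}, the first equation in~\eqref{w_e} on~$G$ reads
$$\dbar w=\tau\,\chi\,\ov\theta\otimes V^N(x_0).$$
We wedge it with $\theta$ and integrate over the principal curve $P\subset G$:
\begin{equation}\label{stokes_e}
\tau\bigg(\int_P\chi\,\ov\theta\wedge\theta\bigg)V^N(x_0)=\int_P\tnd(w\,\theta)=0.
\end{equation}
The last equality is Stokes' theorem.
If $P$ is nodal, the two boundary terms at each node cancel, because $w$ is continuous
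and the residues of~$\theta$ are opposite.
The integral on the left-hand side is nonzero by the choice of~$\chi$.
Since $x_0$ is a real point, $V^N(x_0)\neq0$ by~\eqref{V_e}.
Hence, $\tau=0$.
It follows that $w|_G$ is holomorphic and thus equals the constant~$\xi(x_0)$.

{\bf\emph{The rational curve forces $|w|\equiv0$.}}
Since $\tau=0$, \eqref{w_e} and~\eqref{DN_e} show that $D_v\xi$ takes values in $\Im\tnd v$.
We verify~\eqref{lincon_e}.
The maps $u_i$ send the real marked points to the zero section, and so do the maps $w_i$ and~$w$.
Thus, $\xi$ vanishes at every real marked point of~$v$.
This includes $x_0$ if $G$ carries a marked point, because $w|_G$ is constant.

For a conjugate pair, let $h_a''$ be the fiber component of $h_a$ in the coordinates $(z,e)$.
It vanishes at~$y_a$, and $\tnd_{y_a}h_a''$ is injective by Lemma~\ref{rigid_lmm}\ref{imm_it}.
The constraints on the maps~$u_i$ give
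$$\lambda_i^{-1}h_a''(y_{i,a})\lra\xi(z_a^+),\qquad y_{i,a}\lra y_a.$$
By the injectivity, $\lambda_i^{-1}(y_{i,a}-y_a)$ is bounded in a chart on~$Y_a$.
Hence, $\xi(z_a^+)\in\Im\tnd_{y_a}h_a''$, which is the first condition in~\eqref{lincon_e}.

By Lemma~\ref{rigid_lmm}\ref{rigid_it}, the normal section $\xi$ is tangent to~$v$ and so is zero.
Since $w|_G=\xi(x_0)$, we conclude that $|w|\equiv0$ on~$\Sigma$.
Along with $\tau=0$, this contradicts~\eqref{w_e} and proves Proposition~\ref{ghost_prp}.\qed

\end{document}
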